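# The number of critical droplets for three-dimensional Kawasaki dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean nucleation time of the low-temperature Kawasaki lattice gas is asymptotic to $Ke^{\beta\Gamma}$. In three dimensions $\Gamma$ has been known since 2003, but the number $N$ of protocritical droplets, and hence the size of $K$, has remained open. We determine both up to a factor $1+o(1)$ as the critical length $\ell$ tends to infinity. In particular,
$$N\sim c_0\,\ell^{11/18}\exp\big(c_1\ell^{2/3}+c_2\ell^{1/3}\big)$$
with explicit constants. We identify the droplets up to a stretched-exponentially small fraction. We also show that one third or two thirds of them, depending on the parameters, are dead ends.

## 1. Introduction

### 1.1 The model

Let $\Lambda\subset\mathbb Z^3$ be a large cube, and let $\Lambda^-$ be the set of its sites with no neighbour outside $\Lambda$. A configuration $\eta\subset\Lambda$ has energy
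$$H(\eta)=\Delta|\eta|-U\cdot\#\{\text{bonds with both ends in }\eta\cap\Lambda^-\},\qquad 2U<\Delta<3U .$$
A *move* is a hop of a particle to an empty neighbouring site, or the creation or annihilation of a particle across a bond joining $\Lambda$ to its complement. A move $\eta\to\eta'$ has rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. Nucleation is the passage from $\square=\emptyset$ to $\blacksquare=\Lambda^-$.

Put
$$\varepsilon=3U-\Delta,\qquad \ell=\lceil U/\varepsilon\rceil,\qquad m=\lceil 2U/\varepsilon\rceil\in\{2\ell-1,2\ell\}.$$
We exclude ties by assuming $2U/\varepsilon\notin\mathbb N$ and $\varepsilon m(m-1)\ne U(2m-1)$. Let $\delta=1$ if $\varepsilon m(m-1)>U(2m-1)$, and $\delta=0$ otherwise.

A *critical box* $B$ has sides $p=m-1$, $q=m-\delta$ and $m$, in any order. Its faces are *small* ($p\times q$) or *large* ($q\times m$). The proportion of large faces is $(1+\delta)/3$.

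For finite $\eta\subset\mathbb Z^3$, let $S(\eta)=3|\eta|-\#\{\text{bonds in }\eta\}$. This is half the surface area. It is also the number of *runs* (maximal occupied segments) on axis-parallel lines. We have $H(\eta)\ge US(\eta)-\varepsilon|\eta|$, with equality for $\eta\subset\Lambda^-$. Set
$$u=\ell^2-\ell+1,\quad n_c=|B|+u,\quad S_c=S(B)+2\ell,\quad H_c=US_c-\varepsilon n_c,\quad \Gamma=H_c+\Delta .$$

Let $\mathcal Q$ be the family of sets consisting of a critical box, an $(\ell-1)\times\ell$ rectangle on any one of its faces, and one more particle on that face next to the rectangle. A *low path* is a sequence of hops in $\mathbb Z^3$ along which $S\le S_c+2$. The *protocritical droplets* are
$$\mathcal D=\{\xi:\ S(\xi)=S_c,\ \xi\text{ is joined to }\mathcal Q\text{ by a low path}\}.$$
A critical droplet is a protocritical droplet together with a free particle. For a family $\mathcal F$ of sets, $\#\mathcal F$ denotes its size modulo translations. Put $N=\#\mathcal D$.

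### 1.2 Previous results

Den Hollander, Nardi, Olivieri and Scoppola [HNOS] identified the barrier $\Gamma$ and showed that nucleation passes through the critical droplets. Bovier, den Hollander and Nardi [BHN] proved that
$$\mathbb E_\square\tau_\blacksquare=K(\Lambda)\,e^{\beta\Gamma}(1+o(1)),\qquad\beta\to\infty,$$
with a variational formula for $K(\Lambda)$. See also [BH, Chapters 16 and 18].

In two dimensions, [BHN] found all protocritical droplets. There are $\frac13\ell_c^2(\ell_c^2-1)$ of them, where $\ell_c$ is the planar critical length. In three dimensions, they put the large-volume prefactor in the form $1/(MN|\Lambda|)$ and estimated $M$ by capacities of cubes of side about $m$. They left $\mathcal D$ and $N$ undetermined, because the motion of particles along the surface was not understood.

Bovier, den Hollander and Spitoni [BHS, §1.3] name two obstacles to extending their nucleation theorem beyond the plane: this count, "which is hard in the case of Kawasaki dynamics", and the probability that a random walk hits the droplet. The later determinations of Kawasaki critical droplets that I know of, such as [HNT, BN], are two-dimensional.

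### 1.3 New results

Let $c$ be a corner of a box or rectangle. A *corner set at $c$* is a subset which, with each site $x$, contains the box spanned by $x$ and $c$. Corner sets are Young diagrams in two dimensions and plane partitions in three.

- A *core* is a critical box with eight corner sets removed, of total size $w\le\ell-1$.
- An *island* is an $(\ell+k)\times(\ell-k)$ rectangle, $k\in\mathbb Z$, with four corner sets removed, of total size $d$, where $k^2+d\le\ell-1$.
- An *eroded droplet* is a core together with an island resting on one face. Resting means that the island lies in the plane next to that face and each of its sites has a neighbour in the core.

We call the removed sites *holes*. Let $\mathcal M$ be the family of eroded droplets with $n_c$ particles, that is, with
$$w+k^2+d=\ell-1. \tag{1}$$

Throughout, $\ell$ exceeds an absolute constant. Asymptotic notation refers to $\ell\to\infty$, that is, $\Delta\uparrow3U$.

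**Theorem 1 (geometry).**

(a) Every member of $\mathcal M$ with $w\le\ell-\sqrt\ell$ belongs to $\mathcal D$.

(b) $\#(\mathcal D\setminus\mathcal M)=O(\ell^9)$.

(c) $\#(\mathcal D\,\triangle\,\mathcal M)\le e^{-2\ell^{1/3}}N$.

**Theorem 2 (number).** Define $a_n$ by
$$F(x)=\sum_{n\ge0}a_nx^n=\Big(\sum_{k\in\mathbb Z}x^{k^2}\Big)\prod_{j\ge1}(1-x^j)^{-8j-4}.$$
Then $N=18\,\ell^2a_{\ell-1}\,(1+O(\ell^{-1/2}))$. With $\omega=(2\zeta(3))^{1/3}$,
$$N\sim c_0\,\ell^{11/18}\exp\Big(3\omega\,\ell^{2/3}+\frac{\pi^2}{3\omega}\,\ell^{1/3}\Big),$$
where
$$c_0=\frac{3^{3/2}\,2^{7/6}\,\omega^{8/3}}{\pi^2}\exp\Big(8\zeta'(-1)-\frac{\pi^4}{216\,\zeta(3)}\Big)\approx0.47 .$$

**Theorem 3 (prefactor).** Let $\kappa=\inf\{\int_{\mathbb R^3}|\nabla f|^2: f\in C_c^\infty,\ f=1\text{ on }[0,1]^3\}$. The lower and upper limits of $1/(|\Lambda|K(\Lambda))$ as $\Lambda\uparrow\mathbb Z^3$ are both
$$(1+o(1))\,\frac{1+\delta}{3}\cdot2\kappa\ell\cdot N .$$

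Here $2\kappa\ell$ is asymptotically the capacity of the critical box. The further factor $(1+\delta)/3$ appears because an island on a small face cannot trigger nucleation (Lemma 7). This factor must be included in $M$ whenever $N$ counts all six faces. We do not use the estimates of $M$ in [BHN].

The results are asymptotic. They do not give $N$ exactly for a fixed $\ell$, and they do not decide which of the rare remaining shapes lie in $\mathcal D$.

### 1.4 Method

We follow the strategy of den Hollander, Nardi and Troiani [HNT] for a planar gas with two particle types. They foliate the state space by particle number and show that the protocritical level is entered through a rigid shape. They then find surface motions that cost less than admitting one more particle. When these motions are rich enough, the dynamical problem becomes a count of isoperimetric minimizers, which are indexed by partitions at the corners.

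We show that in three dimensions such motions reach almost all of $\mathcal M$. The island serves as a reservoir of vacancies, which can be borrowed to unlock the holes deep inside a corner.

Sliding a bar around a corner goes back to [HOS, BHN]. The planar count by corner partitions appears in [Ku] and recently in [LT]. Plane partitions were used for the corners of the Ising crystal in [CK].

## 2. Isoperimetric tools

For a set $A$ in a coordinate plane, let $s(A)$ be its number of runs in the two directions of that plane. Put $\psi(r)=\lceil2\sqrt r\,\rceil$. Counting occupied rows and columns gives $s(A)\ge\psi(|A|)$. Since $s^2+t^2\le(s+t-1)^2$ for $s,t\ge2$,
$$\psi(a)+\psi(b)\ge\psi(a+b)+1\qquad(a,b\ge1). \tag{2}$$
In particular, a planar set with $s(A)=\psi(|A|)$ is connected.

Let $\sigma(n)=\min\{S(\eta):|\eta|=n\}$. Sets attaining the minimum are *minimizers*. They are connected. A *quasi-cube* is a box whose sides differ by at most one. Alonso and Cerf [AC] proved that, for a quasi-cube $R$ and $r$ between $0$ and the area of its largest face,
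$$\sigma(|R|+r)=S(R)+\psi(r).$$
The minimum is attained along the *standard growth*, which adds layers on largest faces and builds each layer row by row through squares and $a\times(a+1)$ rectangles. In particular, for $0\le r\le pq$,
$$\sigma(|B|+r)=S(B)+\psi(r),\qquad \sigma(|B|-r)=S(B)-(p+q)+\psi(pq-r). \tag{3}$$
Thus $\sigma(n_c)=S_c$ and $\sigma(n_c-1)=S_c-1$.

Put $\varphi(r)=U\psi(r)-\varepsilon r$. Its maximum is attained at a point $r=\lfloor s^2/4\rfloor+1$. The increment between the points indexed by $s-1$ and $s$ is $U-\varepsilon\lfloor s/2\rfloor$, so the unique maximum is at $r=u$.

Adding an $a\times b$ layer to a box changes the energy by $U(a+b)-\varepsilon ab$. Along the standard growth, this is positive up to and including the layer $p\times q$ that completes $B$, and negative afterwards. Hence
$$g:=U(p+q)-\varepsilon pq>0,\qquad U\sigma(n)-\varepsilon n<H_c\quad\text{for }n\ne n_c. \tag{4}$$

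**Lemma 1 (corners).** Let $R$ be a box or rectangle, and let $Y\subset R$ have fewer sites than the shortest side of $R$. Then $R\setminus Y$ has exactly one run on every axis-parallel line of $R$ if and only if $Y$ is a union of corner sets. These corner sets are uniquely determined, disjoint and mutually non-adjacent.

*Proof.* Suppose two equal or adjacent sites are joined by straight segments in $Y$ to opposite faces of $R$. Then $|Y|$ is at least a side length, which is excluded. This proves the last sentence.

A union of corner sets removes an initial and a final segment from each line, and leaves something. So one run remains.

Conversely, suppose each line has one run. In each direction, a site $x\in Y$ is joined within $Y$ to exactly one of the two faces. These faces determine a corner $c(x)$. By the first observation, adjacent sites of $Y$ have the same corner. So each step from $x$ towards $c(x)$ stays in $Y$ and preserves $c(x)$. ∎

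Consequently cores have $S=S(B)$, islands have $s=2\ell$, and eroded droplets have $S=S_c$.

Conversely, **every planar set $A$ with $s(A)=2\ell$ and $|A|\ge u$ is an island.** Indeed, $A$ is connected, so its bounding rectangle has half-perimeter at most $2\ell$. The area of this rectangle exceeds $\ell(\ell-1)$, so it is $(\ell+k)\times(\ell-k)$ and $A$ has one run per line. At most $\ell-1-k^2<\ell-|k|$ sites are missing, so Lemma 1 applies.

**Lemma 2 (cutting).** For every box $R$ and finite $\eta$,
$$S(\eta)\ge S(\eta\cap R)+\psi(|\eta\setminus R|).$$
If equality holds and $A=\eta\setminus R$ is nonempty, then $A$ is planar, $s(A)=\psi(|A|)$, and $A$ rests on $\eta\cap R$ on one face of $R$.

*Proof.* Remove the slices outside $R$ one at a time, outermost first, treating the three directions in turn. Removing a slice $A_i$ deletes $s(A_i)$ runs in its plane and does not increase the number of perpendicular runs. So $S(\eta)\ge S(\eta\cap R)+\sum_i s(A_i)$.

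By (2) the inequality follows, and equality allows only one nonempty slice $A$. In that case $S(\eta)-S(\eta\cap R)$ equals $s(A)$ plus the number of sites of $A$ with no neighbour in $\eta\cap R$. ∎

The next lemma is a case of the uniqueness results in [AC]. We include a proof of the form we need.

**Lemma 3 (rigidity).** A minimizer of volume $|B|$ is a critical box. A minimizer of volume $n_c-1$ contains a critical box.

*Proof.* Let $\eta$ be a minimizer of volume $|B|+v$, where $v\in\{0,u-1\}$. Put $s_0=\psi(v)$, so that $v=\lfloor s_0^2/4\rfloor$. Deleting a slice with $r\ge1$ sites and closing the gap gives
$$\sigma(|B|+v-r)+\psi(r)\le S(B)+s_0 .$$
By (2) and (3), $r<v$ is impossible.

If $v<r<pq$, then (3) gives $\psi(r)+\psi(pq+v-r)\le p+q+s_0$. Both terms on the left are at least $s_0+1$. Hence
$$(p+q)^2+s_0^2-2\le4(pq+v)\le(s_0+1)^2+(p+q-1)^2,$$
which is false for large $\ell$. So each nonempty slice has exactly $v$ sites or at least $pq$ sites.

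Suppose all nonempty slices have at least $pq$ sites. Since $|\eta|<(m+1)pq$, the bounding box $R$ has sides at most $m$. Since $|R|\ge|B|$, it is a quasi-cube obtained from a critical box by adding $j\in\{0,1,2\}$ layers.

Each slice of $R$ misses at most $2m-1$ sites, so it contains at most two empty lines. Each empty line therefore meets at most two others. The number $L$ of empty lines thus satisfies $L(m-3)\le|R\setminus\eta|=jm^2-v+O(m)$, and
$$S(\eta)\ge S(R)-L\ge S(B)+jm+v/m-O(1).$$
For $j\ge1$ this exceeds $S(B)+s_0$. So $j=0$, $v=0$ and $\eta=R$. This proves the first claim.

It also shows that for $v=u-1$ some slice has exactly $v$ sites. Deleting it leaves a set of volume $|B|$ with $S\le S(B)$, hence a critical box. If the slice had separated this box into two parts, closing the gap would have merged at least $pq-v>0$ pairs of runs, giving $S<S(B)$. So the box is contained in $\eta$. ∎

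## 3. Confinement: proof of Theorem 1(b)

For a critical box $B$, let
$$\mathcal N(B)=\{\eta:\ |\eta|=n_c,\ S(\eta)\le S_c+2,\ |B\setminus\eta|<10\ell\}.$$
These families are disjoint, because the union of two distinct critical boxes has at least $|B|+pq>n_c+20\ell$ sites.

**Lemma 4.** No low path leaves $\mathcal N(B)$. Every minimizer in $\mathcal N(B)$ lies within distance one of $B$. All but $O(\ell^9)$ of these minimizers belong to $\mathcal M$.

*Proof.* Put $w=|B\setminus\eta|$, so that $|\eta\setminus B|=u+w$. A hop changes $w$ by at most one. At $w=10\ell$, Lemma 2 and (3) give
$$S(\eta)\ge S(B)-(p+q)+2\sqrt{pq-10\ell}+2\sqrt{u+10\ell}=S_c+4+o(1).$$
This proves the first claim.

Now let $\eta\in\mathcal N(B)$ be a minimizer, and put $j=\psi(u+w)-2\ell\in[0,10]$. Lemma 2 gives $S(\eta\cap B)\le S(B)-j$, so at least $j$ lines of $B$ are empty. Together with $4(u+w)\le(2\ell+j)^2$, this yields
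$$j(2\ell-2)-\binom j2\le w\le(j+1)\ell-1+\frac{j^2}4 .$$
For large $\ell$ this forces $j\le1$.

If $j=0$, then $w\le\ell-1$ and no line is empty. So every line of $B$ has exactly one run in $\eta\cap B$, and Lemma 2 holds with equality. Thus $\eta\cap B$ is a core and $\eta\setminus B$ is an island resting on it.

If $j=1$, then $w\in\{2\ell-2,2\ell-1\}$. So $B\setminus\eta$ consists of one line and at most one further site, which leaves $O(\ell^5)$ choices. Again Lemma 2 holds with equality. The set $\eta\setminus B$ rests on a face, has $s=2\ell+1$, and has at least $\ell^2+\ell-1$ sites. It is therefore an $\ell\times(\ell+1)$ rectangle with at most one site missing, which leaves $O(\ell^4)$ choices. ∎

Every member of $\mathcal Q$ lies in some $\mathcal N(B)$, so Theorem 1(b) follows.

## 4. Surface transport: proof of Theorem 1(a)

For $z\in\chi$ we have $S(\chi-z)=S(\chi)-3+\deg_\chi z$, where $\deg_\chi z$ is the number of neighbours of $z$ in $\chi$. This gives the following rule for moving a vacancy.

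**(V)** Suppose $S(\chi)\le S_c+e$, and let $z_0,\dots,z_r$ be a lattice path in $\chi$ whose sites have degree at most $5-e$. Then $\chi-z_0,\dots,\chi-z_r$ is a low path.

Fix $B$ and one face, called the top. Call the top layer of the core $T$, and identify the island with its projection onto $T$. Columns run from south to north.

If the core has $w$ holes, the complete columns of $T$ are consecutive, and there are at least $b:=2\ell-2-w$ of them. They form a full rectangle, the *strip*. The same count holds for complete rows.

**Lemma 5 (moving the island).** Fix a core and a particle number. Assume that $w=0$, or that $w\le\ell-3$ and the particle number is $n_c$. Then all eroded droplets with these data and with the island on top are joined by low paths.

*Proof.* Let $P$ be the bounding rectangle of the island. Its sides lie between $w$ and $b$. This is clear for $w=0$. Otherwise (1) gives $w<\ell-|k|$ and $k^2+d\ge2$. Hence $k^2+d\ge|k|+1$, and $b=\ell-1+k^2+d\ge\ell+|k|$.

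We use two operations.

*Transferring holes.* Let $y\in T$ be a maximal site of one corner set of the island. Adding $y$ gives an eroded droplet $\chi$. Its island is connected, and its island sites have degree at most $5$. By (V) with $e=0$, the hole can be moved to the end of the first row of any corner set. So all island holes can be gathered at a chosen corner, provided that $P\setminus T$ lies in the corner set there.

*Sliding a column.* Suppose all holes of the island are at the south-west corner. Then the north row and the east column of $P$ are full.

The occupied part of the west column, followed by the north row, forms a lattice path, which we call the train. Advance it by adding a site at its head and deleting the site at its tail. The head first moves one step east of the north-east corner of $P$, and then moves south. Stop when the old west column is empty. The result is an island whose rectangle is $P$ shifted one step east.

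If $P$ is wider than it is tall, we may instead use the west column alone as the train. Its head moves one step north of $P$, and then moves east. When the old west column has been vacated, the rectangle is one unit narrower and one unit taller.

In both versions, assume that the new sites lie over $T$. At each step, the union of the two consecutive planar sets has one run in each occupied row and column. It lies in a rectangle of half-perimeter $2\ell+1$, with the train on the boundary of that rectangle. So the union $\chi$ of the two configurations has $S\le S_c+1$, and the sites of the train have degree at most $4$. By (V) with $e=1$, each step is realized by a low path. Rotated and reflected versions work in the same way.

*Reaching the strip.* Suppose $P$ sticks out of the strip, say to the west. Its width lies between $w$ and $b$, so the column immediately east of $P$ belongs to the strip. Its height is at most $b$, so it cannot meet both western corner sets of $T$. Hence $P\setminus T$ lies in a single western corner set of the island. Gather the holes there and slide east. Repeating this brings $P$ into the strip.

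The strip is a full rectangle with sides at least $b\ge\ell$. Inside it we can make $P$ a square, translate it to any position, and put all holes in the first row of one corner. This reaches the same configuration from every starting point. ∎

For a core $C$ with at most $\ell-3$ holes, let $[C]$ be the family of members of $\mathcal M$ with core $C$ and island on top. It is nonempty, and it is connected by low paths by Lemma 5. Write $C\approx C'$ if $[C]$ and $[C']$ are joined by a low path.

**Lemma 6 (surface holes).** Let $C$ and $C'=C-x$ be cores with at most $\ell-3$ holes, where $x$ lies on a face of $B$. Then $C\approx C'$.

*Proof.* Choose an island $A$ with $C'\cup A\in[C']$ as follows. Its bounding rectangle is a square at the northern end of the strip of $C'$, and its north row is full. Choose $y\in A$ such that $A-y$ is an island.

The set $\chi=C\cup A$ has $S=S_c$. Moreover $\chi-x\in[C']$ and $\chi-y\in[C]$. By (V), it suffices to join $x$ to $y$ through sites of $\chi$ of degree at most $5$.

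Such sites include the island, the bottom and the four lateral faces of $C$, and the part of its top face outside the strip of $C'$. Each face of $C$ is connected, since it has a complete row and one run per column. Adjacent faces share a site of $C$, and the island touches the northern lateral face. This settles the case where $x$ is on the bottom or a lateral face.

If $x$ is on the top face, its column lies outside the strip of $C'$. Follow that column to a complete row. Then follow the row away from the strip to a lateral face. ∎

*Proof of Theorem 1(a).* Let $C$ be a core with $1\le w\le\ell-\sqrt\ell$ holes. We show that $C\approx C'$ for some core $C'$ with $w-1$ holes. By induction $C\approx B$, and $[B]$ meets $\mathcal Q$.

Take a nonempty corner set $Y$ of $C$. Choose coordinates in which its corner is $(1,1,1)$ and its longest arm is along the first axis. Let $(I,J,L)$ be its lexicographically largest site. If this site is on a face of $B$, Lemma 6 fills it.

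Otherwise $I\ge J\ge2$ and $L\ge2$. Then $2J^2\le IJL\le w$, so $w+J\le\ell-3$ for large $\ell$. We proceed in three steps.

1. Use Lemma 6 to create the surface holes $(I+1,1,1),\dots,(I+1,J-1,1)$, in that order. Call the resulting core $C_1$. Then $C_2=C_1-(I+1,J,1)$ is also a core. By Lemma 5 we may assume that the island $A$ rests on $C_2$.

2. Move the particle at $(I+1,J,1)$ through the empty sites
$$(I,J,1),\ (I,J,2),\ \dots,\ (I,J,L).$$
Each site $(I,J,i)$ has the neighbour $(I,J+1,i)$ in $C_2$, by the maximality of $J$ and the non-adjacency in Lemma 1. Since $S(C_2\cup A)=S_c$, this is a low path. Since $L\ge2$, the set $C_2+(I,J,L)$ is a core.

3. Use Lemma 6 to fill $(I+1,J,1),\dots,(I+1,1,1)$, in that order.

The final core is $C+(I,J,L)$. ∎

All paths in this section stay within distance one of $B$.

## 5. Counting: proofs of Theorems 2 and 1(c)

By Lemma 1 and the disjointness of the families $\mathcal N(B)$, a member of $\mathcal M$ uniquely determines its box, its face, the integer $k$, the twelve corner sets, and the position of the island's rectangle.

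There are three orientations of the box and six faces. The generating functions of Young diagrams and plane partitions are $\prod(1-x^j)^{-1}$ and $\prod(1-x^j)^{-j}$. So by (1) there are $a_{\ell-1}$ choices of $k$ and the corner sets.

Since $|k|<\sqrt\ell$, the rectangle has $\ell^2(1+O(\ell^{-1/2}))$ positions within the face. Call a position *central* if it is at distance at least $\sqrt\ell+2$ from the sides of the face. All but a fraction $O(\ell^{-1/2})$ of the positions are central.

A hole in the face with coordinates $(i,j)$ from its corner satisfies $ij<\ell$. So an island in central position always rests on the core. Therefore
$$\#\mathcal M=18\,\ell^2a_{\ell-1}(1+O(\ell^{-1/2})), \tag{5}$$
and the six faces contribute equally to leading order.

**Asymptotics of $a_n$.** Put $\alpha=8\zeta(3)$ and $\gamma=2\pi^2/3$. We use the following classical expansions, valid as $\tau\to0$ with $|\arg\tau|\le\pi/4$ (see [An, Chapter 6] and [W]):
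$$\sum_ke^{-k^2\tau}\sim\sqrt{\frac\pi\tau},\qquad \prod_j(1-e^{-j\tau})^{-1}\sim\sqrt{\frac\tau{2\pi}}\,e^{\pi^2/(6\tau)},$$
$$\prod_j(1-e^{-j\tau})^{-j}\sim e^{\zeta'(-1)}\tau^{1/12}e^{\zeta(3)/\tau^2}.$$
They give
$$F(e^{-\tau})\sim \frac{e^{8\zeta'(-1)}}{4\pi^{3/2}}\,\tau^{13/6}\exp\Big(\frac\alpha{\tau^2}+\frac\gamma\tau\Big).$$
Take $t=(2\alpha/n)^{1/3}=2\omega n^{-1/3}$ and $\tau=t+iy$ in Cauchy's formula
$$a_n=\frac1{2\pi}\int_{-\pi}^{\pi}F(e^{-\tau})e^{n\tau}\,dy .$$

Each factor of $F$ has nonnegative coefficients. Expand the logarithm of the plane-partition factor as $8\sum_{j,r}jx^{jr}/r$, and keep only the terms with $r=1$. This gives
$$\frac{|F(e^{-\tau})|}{F(e^{-t})}\le\exp\Big(-8\sum_jje^{-jt}(1-\cos jy)\Big)\le\exp\Big(-\frac{c\,y^2}{t^2(t^2+y^2)}\Big)$$
for an absolute $c>0$. The second inequality follows from $\sum_j jx^j=x/(1-x)^2$ and $|1-e^{-\tau}|^2=(1-e^{-t})^2+4e^{-t}\sin^2(y/2)$. So the range $|y|>t^{7/4}$ is negligible.

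For $|y|\le t^{7/4}$ we have, uniformly,
$$n\tau+\frac\alpha{\tau^2}+\frac\gamma\tau=\frac{3\alpha}{t^2}+\frac\gamma t-\frac{3\alpha y^2}{t^4}-\frac{i\gamma y}{t^2}+o(1).$$
Evaluating the Gaussian integral gives
$$a_n\sim\frac{e^{8\zeta'(-1)}}{4\pi^{3/2}}\,\frac{t^{25/6}}{\sqrt{12\pi\alpha}}\exp\Big(\frac{3\alpha}{t^2}+\frac\gamma t-\frac{\gamma^2}{12\alpha}\Big).$$
Substituting $n=\ell-1$ in (5) shows that $\#\mathcal M$ has the asymptotics claimed for $N$.

**The remaining shapes.** If $d\ge\sqrt\ell$, then $w\le\ell-\sqrt\ell$, and the droplet is in $\mathcal D$ by Theorem 1(a).

The number of eight-tuples of plane partitions of total size below $\ell$ is at most
$$e^{\ell t}\prod_j(1-e^{-jt})^{-8j}=\exp\big(3\omega\ell^{2/3}+O(\log\ell)\big),\qquad t=2\omega\ell^{-1/3}.$$
The number of four-tuples of Young diagrams of total size below $\sqrt\ell$ is $\exp(O(\ell^{1/4}))$. All other choices are polynomial in number. Hence
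$$\#\{\xi\in\mathcal M:d<\sqrt\ell\}\le\exp\big(3\omega\ell^{2/3}+O(\ell^{1/4})\big). \tag{6}$$
Since $\pi^2/(3\omega)>2.4$, this bound and Theorem 1(b) prove Theorem 1(c). Theorem 2 follows. ∎

## 6. The prefactor: proof of Theorem 3

Let $\mathcal X^*=\{\eta\subset\Lambda:H(\eta)\le\Gamma\}$. The variational formula of [BHN] (see also [BH, Chapters 16 and 18]) states that
$$\frac1{K(\Lambda)}=\min_h\sum\big(h(\eta)-h(\eta')\big)^2. \tag{7}$$
The sum is over unoriented moves within $\mathcal X^*$. The minimum is over functions $h:\mathcal X^*\to[0,1]$ with $h(\square)=0$ and $h(\blacksquare)=1$ that are constant on each connected component of $\{H<\Gamma\}$.

A creation move within $\mathcal X^*$ must start at energy at most $H_c$. For a function $f$ on a subset of $\mathbb Z^3$, let $\mathcal E(f)$ be the sum of $(f(x)-f(y))^2$ over the bonds of its domain.

### 6.1 Small faces are dead ends

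Let $B'$ be a critical box $B$ with a full layer added on a small face. Put
$$z=|\eta\cap B'|-|B|,\qquad v=|\eta\setminus B'|,$$
so that $z+v=|\eta|-|B|$. Define
$$\mathcal W(B')=\{\eta\in\mathcal X^*:\ u\le z+v\le pq+u,\ \ v<z\}.$$
Members of $\mathcal M$ in $\Lambda^-$ with box $B$ and island on this face have $z=u$ and $v=0$. So they belong to $\mathcal W(B')$.

**Lemma 7.** A move within $\mathcal X^*$ that leaves $\mathcal W(B')$ leads to a configuration with $n_c-1$ particles.

*Proof.* Let $\eta\in\mathcal W(B')$. Then $0<z\le pq$. Write $H_B=US(B)-\varepsilon|B|$, so that $H_c=H_B+\varphi(u)$. Lemma 2 and (3) give
$$H(\eta)\ge H_B+\varphi(z)+\varphi(v). \tag{8}$$

A move changes $z-v$ by at most two. Suppose $z-v\le2$, and write $z=\theta^2\ell^2$ with $\theta>0$. Then $\frac12-o(1)\le\theta^2\le\frac52+o(1)$. Since $\varepsilon\ell\sim U$,
$$\varphi(z)+\varphi(v)\ge\big(2(2\theta-\theta^2)-o(1)\big)U\ell\ge1.3\,U\ell .$$
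But $\varphi(u)+\Delta\sim U\ell$, so (8) contradicts $H(\eta)\le\Gamma$. Hence no move destroys the condition $v<z$.

It remains to exclude a creation when $z+v=pq+u$. In that case $z,v\in[u,pq]$, and concavity gives
$$\psi(z)+\psi(v)\ge2\sqrt{pq}+2\sqrt u\ge\Big(p+q-\frac1{p+q}\Big)+\Big(2\ell-1+\frac3{4\ell}\Big)>p+q+2\ell-1 .$$
The left side is an integer. So (8) and (4) give $H(\eta)\ge H_c+g>H_c$, and no particle can be created. ∎

### 6.2 Upper bound on $1/K$

Let $\mathcal W$ be the union of all the families $\mathcal W(B')$. Let $\mathcal A$ consist of the configurations in $\mathcal X^*$ that have fewer than $n_c$ particles or belong to some $\mathcal N(B)$.

Configurations in $\mathcal X^*$ with $n_c$ particles have $S\le S_c+2$, because $\Delta<3U$. A configuration with $n_c-1$ particles and $H\le H_c$ has $S\le S_c-1$, so it contains a critical box by Lemma 3. With Lemma 4, this shows that the only way to leave $\mathcal A$ within $\mathcal X^*$ is a creation from a minimizer $\xi\in\mathcal N(B)$ with $H(\xi)=H_c$. Such a $\xi$ is connected and all its bonds contribute to $H$, so $\xi\subset\Lambda^-$.

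Let $\mathcal P$ be the set of these minimizers that are not in $\mathcal W$. Let $\hat B$ be $B$ enlarged by three layers on each side. Let $f_B$ minimize $\mathcal E$ among functions on $\mathbb Z^3$ that equal $1$ on $\hat B\cap\Lambda$ and $0$ outside $\Lambda$. Define
$$h(\eta)=\begin{cases}0,&\eta\in\mathcal A\cup\mathcal W,\\ f_B(y),&\eta=\xi+y,\ \ \xi\in\mathcal P\cap\mathcal N(B),\ \ y\in\Lambda\setminus\hat B,\\ 1,&\text{otherwise.}\end{cases}$$

This is well defined. In the second case $y$ is the only isolated particle, so the representation is unique. That particle can walk to the boundary and be annihilated, so $\xi+y\notin\mathcal W$ by Lemma 7.

Consider a move within $\mathcal X^*$ from a configuration $\xi+y$ of the second kind. No particle can be created, and no particle of $\xi$ can be annihilated. If a particle of $\xi$ hops, it does not touch $y$. The new set $\xi'$ then has energy $H_c$ and lies in $\mathcal P\cap\mathcal N(B)$, by Lemmas 4 and 7. So this hop does not change $h$.

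Thus $h$ changes only under creation, annihilation or hops of the extra particle in the presence of some $\xi\in\mathcal P$. Each such move has an endpoint of energy $\Gamma$, so $h$ is admissible in (7). We obtain
$$1/K(\Lambda)\le\sum_B|\mathcal P\cap\mathcal N(B)|\;\mathcal E(f_B).$$

For fixed $\ell$, the energy $\mathcal E(f_B)$ is bounded uniformly in $B$ and $\Lambda$. It tends to the capacity of $\hat B$ in $\mathbb Z^3$ as the distance from $B$ to the boundary grows. By the standard scaling of discrete capacity, that capacity is $(1+o(1))\kappa m$.

The set $\mathcal P$ contains no member of $\mathcal M$ with its island on a small face. By Lemma 4 and Section 5,
$$\limsup_{\Lambda\uparrow\mathbb Z^3}\frac1{|\Lambda|K(\Lambda)}\le(1+o(1))\,\frac{1+\delta}3\,N\kappa m. \tag{9}$$

### 6.3 Lower bound on $1/K$

Call $\xi\in\mathcal M$ *regular* if its island is central on a large face, $d\ge\sqrt\ell$, and $\hat B\subset\Lambda^-$. By (5) and (6), the number of regular droplets divided by $|\Lambda|$ tends to $(1+o(1))\frac{1+\delta}3N$ as $\Lambda\uparrow\mathbb Z^3$.

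Let $h$ be admissible in (7), and let $\xi$ be regular. Starting from energy below $H_c$, we can bring in a particle along any path of empty sites while staying below $\Gamma$. We use this twice.

*First, $h(\xi)=0$.* By (4), the standard growth reaches a member of $\mathcal Q$ with the same box and face while staying below $\Gamma$. The paths of Section 4 then reach $\xi$ at energy at most $H_c+2U<\Gamma$.

*Second, $h(\xi+y_0)=1$ for a maximal hole $y_0$ of the island.* This configuration has energy $H_c-\varepsilon$. Fill the holes of the core one at a time, always choosing a maximal one. Each is reached along a straight line of holes parallel to the top face, and each lowers the energy. Use Lemma 5 to make the island's rectangle a square, and fill the square. Since the face is large, the standard growth now continues to $\blacksquare$, adding each row or layer on a side where there is room. By (4), the whole path stays below $\Gamma$.

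Define $f_\xi$ on $\mathbb Z^3\setminus\xi$ by $f_\xi(y)=h(\xi+y)$ for $y\in\Lambda$, and $f_\xi=0$ outside $\Lambda$. Each nonzero term of $\mathcal E(f_\xi)$ is a term of (7) with $\eta\cap\eta'=\xi$. Different droplets therefore use different moves. For the optimal $h$,
$$1/K(\Lambda)\ge\sum_{\xi\text{ regular}}\mathcal E(f_\xi). \tag{10}$$

We know that $f_\xi=1$ only on part of one face. The next lemma shows that the droplet nevertheless has the capacity of the whole box.

**Lemma 8.** $\mathcal E(f_\xi)\ge(1-o(1))\kappa m$, uniformly in $\Lambda$, admissible $h$ and regular $\xi$.

*Proof.* If $y$ is adjacent to $\xi$, then $H(\xi+y)<\Gamma$. So $f_\xi$ is constant on each connected set of empty sites adjacent to $\xi$. We use seven such sets:

- the sites covering each of the five faces of the core other than the top;
- the sites covering the island;
- the *terrace*, consisting of the empty sites directly above the top face at distance at least $\sqrt\ell$ from its sides.

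The terrace is connected, has $(\frac34+o(1))m^2$ sites and contains $y_0$. So $f_\xi=1$ on it.

Let $R$ be $B$ together with the full layer containing the island. All but $O(m^{3/2})$ of the sites adjacent to $R$ from outside belong to one of the first six sets or lie directly above the terrace. Over the sites directly above the terrace,
$$\sum(f_\xi-1)^2\le\mathcal E(f_\xi). \tag{11}$$

Suppose the lemma fails. Then $\mathcal E(f_\xi)\le\kappa'm$ for some $\kappa'<\kappa$, along a sequence with $m\to\infty$.

Interpolate $f_\xi$ trilinearly on the unit lattice cubes with no vertex in $R$. By convexity, the Dirichlet integral of the interpolant is at most $\mathcal E(f_\xi)$. Rescale each axis by a factor $(1+o(1))/m$, so that the domain becomes the exterior $\Omega$ of $[0,1]^3$. We obtain functions $G_m:\Omega\to[0,1]$ of bounded support with
$$\int_\Omega|\nabla G_m|^2\le\kappa'+o(1).$$

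By the Sobolev inequality, a subsequence converges weakly, together with its gradients, to some $G\in L^6(\Omega)$ with $\int_\Omega|\nabla G|^2\le\kappa'$. By compactness of the trace map, the traces converge in $L^2(\partial\Omega)$. We may also assume that the seven constants converge.

After rescaling, (11) contributes a squared $L^2$ error of $O(1/m)$, and the uncontrolled part of the surface has area $o(1)$. So the trace of $G$ takes at most seven values, and it equals $1$ on a set of positive area.

This trace belongs to $H^{1/2}(\partial\Omega)$. An integer-valued $H^{1/2}$ function on a connected domain is constant [Br]. Apply this in Lipschitz charts of $\partial\Omega$, after composing the trace with a Lipschitz map that sends its values to distinct integers. It follows that the trace is identically $1$.

Extending $G$ by $1$ inside the cube now gives $\int_\Omega|\nabla G|^2\ge\kappa$, a contradiction. ∎

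By (10) and Lemma 8,
$$\liminf_{\Lambda\uparrow\mathbb Z^3}\frac1{|\Lambda|K(\Lambda)}\ge(1-o(1))\,\frac{1+\delta}3\,N\kappa m .$$
Together with (9) and $m\sim2\ell$, this proves Theorem 3. ∎

## References

[AC] L. Alonso, R. Cerf, The three dimensional polyominoes of minimal area, *Electron. J. Combin.* 3 (1996), R27.

[An] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[BH] A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.

[BHN] A. Bovier, F. den Hollander, F. R. Nardi, Sharp asymptotics for Kawasaki dynamics on a finite box with open boundary, *Probab. Theory Related Fields* 135 (2006), 265–310.

[BHS] A. Bovier, F. den Hollander, C. Spitoni, Homogeneous nucleation for Glauber and Kawasaki dynamics in large volumes at low temperatures, *Ann. Probab.* 38 (2010), 661–713.

[BN] S. Baldassarri, F. R. Nardi, Critical droplets and sharp asymptotics for Kawasaki dynamics with weakly anisotropic interactions, *Stochastic Process. Appl.* 147 (2022), 107–144.

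[Br] H. Brezis, How to recognize constant functions. Connections with Sobolev spaces, *Russian Math. Surveys* 57 (2002), 693–708.

[CK] R. Cerf, R. Kenyon, The low-temperature expansion of the Wulff crystal in the 3D Ising model, *Comm. Math. Phys.* 222 (2001), 147–179.

[HNOS] F. den Hollander, F. R. Nardi, E. Olivieri, E. Scoppola, Droplet growth for three-dimensional Kawasaki dynamics, *Probab. Theory Related Fields* 125 (2003), 153–194.

[HNT] F. den Hollander, F. R. Nardi, A. Troiani, Kawasaki dynamics with two types of particles: critical droplets, arXiv:1207.7197.

[HOS] F. den Hollander, E. Olivieri, E. Scoppola, Metastability and nucleation for conservative dynamics, *J. Math. Phys.* 41 (2000), 1424–1498.

[Ku] S. Kurz, Counting polyominoes with minimum perimeter, *Ars Combin.* 88 (2008), 161–174.

[LT] R. Luo, J. Tian, Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field, arXiv:2611.08033.

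[W] E. M. Wright, Asymptotic partition formulae I. Plane partitions, *Quart. J. Math.* 2 (1931), 177–189.
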